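\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ib}{\bar I}
\newcommand{\mt}{\mu_{th}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A chaotic billiard fixes the proportion of extreme events
in a broad-area microcavity laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extreme pulses in a broad-area laser with saturable absorber have been
attributed to spatiotemporal chaos on the basis of experiments and simulations.
We derive this link from the field equations, for a wide pump stripe close to
the onset of lasing and of self-pulsing. The pulses of $N$ transverse modes
converge to the collisions of a particle falling in a wedge, a flow with $N-1$
positive Lyapunov exponents. Its invariant ensemble gives the proportion of
extreme events as an explicit function of the Kaplan-Yorke dimension, which
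vanishes in dimension three, is positive from dimension five on, and saturates
at $e^{-2}/9$. We also prove that the field equations themselves have chaotic
solutions, sustained for all times, whose largest pulses exceed the significant
height by a factor that grows at least linearly with $N$.
\end{abstract}

\maketitle

Most pulses emitted by an irregular light source have comparable heights, but a
few may tower over the rest. Such extreme events are studied in optics partly
for their kinship with oceanic rogue waves \cite{Solli,Onorato}, and in lasers
their origin can be deterministic \cite{Bonatto}. The laser with saturable
absorber is an instructive case, because its single-mode rate equations give
regular pulse trains \cite{Dubbeldam} and the irregularity comes from the
transverse dimension. Selmi \emph{et al.} \cite{Selmi} observed extreme events
in such a laser pumped along a stripe, and found in simulations that they appear
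together with spatiotemporal chaos. They also noticed that the proportion
$p_{EE}$ of these events does not simply follow the Kaplan-Yorke dimension
$D_{\rm KY}$. Later studies addressed the bifurcations leading to this regime
\cite{Coulibaly}, two transverse dimensions \cite{Rimoldi} and forecasting
\cite{Pammi}. In a solid-state laser, Bonazzola \emph{et al.} \cite{Bonazzola}
associated extreme events with high-dimensional multimode dynamics, and
suggested that they feed on gain left over by spatial hole burning. All these
results rest on measured or computed time series. Space-time chaos has been
proved for Ginzburg-Landau equations \cite{Turaev}, but to our knowledge neither
chaos nor a relation between $p_{EE}$ and a dimension has been derived for this
laser.

In this Letter, we derive both, for the equations and the pump geometry of
Ref.~\cite{Selmi}, in a regime where the absorber recovers faster than the gain.
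The argument has three stages. The field is reduced to multimode rate equations
of the Tang-Statz-deMars type \cite{TSD}. These are close to a Hamiltonian system
with a Toda potential, as is known for single-mode and ring lasers
\cite{Oppo,Politi}, and we show that the absorber holds its energy at a high
value. The exponential walls of the potential then act as mirrors, as in other
steep potentials \cite{Misner,Rapoport}, which leaves a wedge billiard with
gravity \cite{Lehtihet}. The hyperbolicity of this billiard is a theorem of
Wojtkowski \cite{Wojtkowski}, whose hypothesis turns out to be supplied by hole
burning.

The field $E$, the gain $G$ and the absorption $Q$ obey, for $x\in\mathbb R$
\cite{Bache,Selmi},
\begin{equation}
\begin{aligned}
\partial_tE&=[(1-i\alpha)G+(1-i\beta)Q-1]E+i\partial_x^2E,\\
\partial_tG&=\gamma_g[\mu\mathbf 1_{\rm in}-G(1+|E|^2)],\\
\partial_tQ&=\gamma_q[-\gamma-Q(1+s|E|^2)],
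\end{aligned}\label{model}
\end{equation}
where $\mathbf 1_{\rm in}=1-\mathbf 1_{\rm out}$ is the indicator of the stripe
$0\le x\le L$. Since $G$ and $Q$ stay bounded, the Strichartz estimate in
$L^4_tL^\infty_x$ \cite{Cazenave} gives global solutions, which depend
continuously on data in $L^2\times L^\infty\times L^\infty$.

We fix any real $\alpha,\beta$, any $\gamma>0$, any ratio
$\sigma=\gamma_q/\gamma_g>1$, an integer $N\ge2$ and a number
$\Lambda\in(N^2,(N+1)^2)$. Let $\mt=1+\gamma$, let $\kappa_0$ be the square root
of $-(\alpha+i)\mt$ with positive real part, and put
\[
\ell=4\pi^2\Im(1/\kappa_0)>0,\qquad
r=\ell\Big[\Lambda+2\sum_{m=1}^N(\Lambda-m^2)\Big].
\]
The remaining parameters are
\begin{equation}
\mu=\mt+\frac r{L^3},\qquad
\sigma^2s\gamma=\mt[1+(\sigma^2-1)\Theta\varepsilon^2],\qquad
\gamma_g=\frac g{L^3},\qquad g=2b\varepsilon^2,\label{par}
\end{equation}
with $b=\mt-\sigma s\gamma$. We take $\Theta$ large, then $\varepsilon$ small,
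then $L$ large, and limits always refer to this order of choices. Both $b$ and
$\chi=\mt-s\gamma$ are then positive.

The signal is the total intensity $L^2\int|E|^2dx$, averaged over a detector
time that is long compared with the mode beats and short compared with a pulse.
A pulse is an excursion of the signal above $1$ that reaches $\sqrt\Theta$, and
its height $H$ is its maximum. These two levels play the role of a noise
threshold and are negligible compared with typical heights. As in
Ref.~\cite{Selmi}, the significant height $H_s$ is the mean of the highest third
of the heights, and an event is extreme if its abnormality index $AI=H/H_s$
exceeds $2$.

The billiard is the motion in the wedge $\zeta_1,\dots,\zeta_N\ge0$, with elastic
reflections, on the energy shell
\begin{equation}
\tfrac12\,p\cdot Kp+\Ib\cdot\zeta=1,\qquad
K_{mj}=1+\tfrac12\delta_{mj},\qquad
\Ib_m=2\ell(\Lambda-m^2)/\chi .\label{bil}
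\end{equation}
A collision is called regular if it involves a single wall and is not grazing.
We shall prove three statements.

(i) An open set of solutions of Eqs.~(\ref{model}) pulsates forever, with an
oscillation energy $\En$, defined below, that stays of order $\Theta$. At any
time, after rescaling, these solutions follow the billiard through any fixed
number of regular collisions. Each collision with wall $m$ is a pulse of the
$m$th transverse mode. The billiard has $N-1$ positive Lyapunov exponents almost
everywhere, and $D_{\rm KY}=2N-1$.

(ii) Let the initial data be drawn from the invariant Liouville ensemble of
collisions. The heights of any fixed number of successive pulses then each have
the limiting distribution
\begin{equation}
\operatorname{Prob}(H>h\En)=(1-h)^\nu\quad(0\le h\le1),\qquad
\nu=\tfrac32(N-1)=\tfrac34(D_{\rm KY}-1).\label{law}
\end{equation}
The proportion of extreme events in their pooled histogram tends to
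\begin{equation}
p_{EE}=\Big[\max\Big(0,\ \frac{2\nu}{\nu+1}\,3^{-1/\nu}-1\Big)\Big]^{\nu}.
\label{pee}
\end{equation}

(iii) At finite values of $\Theta$, $\varepsilon$ and $L$, there are two blocks of
equally many pulses, told apart by the value of $H/\En$ at one pulse, such that
every infinite sequence of these blocks is emitted by a solution of
Eqs.~(\ref{model}). The pulse trains thus have positive topological entropy.
There is also an integer $n_r$ such that every record of $n_r$ consecutive pulses
of these solutions contains a pulse with $AI>N/20$, where $H_s$ is computed from
that record.

We begin with the linear modes. Set $y=x/L$, $\tau=t/L^3$ and
\[
E=L^{-3/2}e^{-i(\alpha\mu-\beta\gamma)t}u,\qquad
G=\mu\mathbf 1_{\rm in}+L^{-3}n,\qquad Q=-\gamma+L^{-3}q .
\]
With a dot for $\partial_\tau$, Eqs.~(\ref{model}) become exactly
\begin{equation}
\begin{gathered}
\dot u=(\mathcal L+r+V)u,\qquad
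\mathcal L=iL\partial_y^2-L^3(1-i\alpha)\mu\mathbf 1_{\rm out},\qquad
V=(1-i\alpha)n+(1-i\beta)q,\\
\dot n=-g[n+(\mu\mathbf 1_{\rm in}+L^{-3}n)|u|^2],\qquad
\dot q=-\sigma g[q-s(\gamma-L^{-3}q)|u|^2].
\end{gathered}\label{scaled}
\end{equation}
Write $\lambda=-iL^3k^2$ and $\kappa^2=-(\alpha+i)\mu-k^2$ with $\Re\kappa>0$. The
edge of the stripe has reflection coefficient $\rho=(ik+\kappa)/(ik-\kappa)$. The
kernel of $(\lambda-\mathcal L)^{-1}$ with respect to $dy$ is
$-iL^{-2}\mathcal G$, where $\mathcal G$ is symmetric and, for $0\le x\le x'\le L$,
\begin{equation}
\mathcal G(x,x')=\frac{i}{2k}\,e^{ik(x'-x)}\,
\frac{(1+\rho e^{2ikx})(1+\rho e^{2ik(L-x')})}{1-\rho^2e^{2ikL}} .\label{green}
\end{equation}
Outside the stripe, $\mathcal G$ is continued in each argument by the factor
$e^{-\kappa\,{\rm dist}}$. If both points lie on the same side, one adds the
Dirichlet kernel of the half-line, whose modulus is at most
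$e^{-\Re\kappa|x-x'|}/|\kappa|$.

We only need values of $\lambda$ for which $\Im\kappa^2\le-\mu/2$. For these,
$\Im\kappa<0$, $|\kappa|\ge c(1+|k|)$ and $\Re\kappa\ge c/(1+|k|)$. Here and below,
$c$ and $C$ are positive constants independent of $L$ and of the cutoff $M$
introduced next. If $|\mathcal G|\le B$ on the stripe and $B\ge1/(1+|k|)$, then
$|\mathcal G|\le CB$ everywhere and $\int|\mathcal G|dx'\le CB(L+|k|)$. Schur's test
and the Cauchy-Schwarz inequality give
\begin{equation}
\|(\lambda-\mathcal L)^{-1}\|_{L^2\to L^2\cap L^\infty}\le CB(1+|k|/L)/L^2 .
\label{schur}
\end{equation}

Fix a large integer $M>N$ and consider first the disc $|k|L\le(M+\frac12)\pi$.
The singularity of (\ref{green}) at $k=0$ is removable, and the poles solve
$kL+2\arctan(k/\kappa)=m\pi$. Hence $k=m\pi/(L+2/\kappa_0)+O(L^{-3})$, which gives
$M$ simple eigenvalues
\[
\lambda_m=-i\omega_m-\ell m^2+o(1),\qquad\omega_m=\pi^2m^2L+O(1),\qquad
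1\le m\le M .
\]
The eigenfunctions $\psi_m$, normalized by $\int\psi_m^2dy=1$, converge in
$L^2\cap L^\infty$ to $\phi_m=\sqrt2\sin(m\pi y)\mathbf 1_{\rm in}$. As $\mathcal L$
is complex symmetric, the spectral projections are $P_mu=\psi_m\int\psi_mu\,dy$,
and $\Pi=1-\sum_mP_m$ has norm at most $2$ for large $L$. On the boundary of the
disc, $B=O(L)$ and $|\lambda-\lambda_m|\ge cL$. The operator
$(\lambda-\mathcal L)^{-1}\Pi=(\lambda-\mathcal L)^{-1}-\sum_mP_m/(\lambda-\lambda_m)$
is therefore $O(1/L)$ there, at fixed $M$. It is holomorphic in the disc, so the
same bound holds inside.

Next let $|k|L\ge(M+\frac12)\pi$ and $\Re\lambda\ge-r-1$. We can choose $k$ within
an angle $o(1)$ of the first quadrant, with $\Im k\ge-C/(L^3|k|)$. Then
$|e^{2ikL}|\le1+C\min(|k|,1)/M^2$. On the other hand,
\[
1-|\rho|^2=\frac{4(\Re k\,|\Im\kappa|+\Im k\,\Re\kappa)}{|ik-\kappa|^2}
\ge c\min(|k|,1).
\]
For bounded $k$ this holds because $\Re\kappa$ and $|\Im\kappa|$ are bounded below.
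For large $k$ it holds because $\kappa\sim-ik$ and $\rho\to0$. If $M$ is large, we
may thus take $B=C/(|k|\min(|k|,1))$ in (\ref{schur}). The two regions together
give, for $L$ large,
\begin{equation}
\|(\lambda-\mathcal L-r)^{-1}\Pi\|_{L^2\to L^2\cap L^\infty}\le C/M^2
\qquad(\Re\lambda\ge-1).\label{res}
\end{equation}

We now reduce the nonlinear problem. Write $u=\sum_{m\le M}a_m\psi_m+w$ with
$w=\Pi u$, and set $I_m=|a_m|^2$ and $J=\sum_{N<m\le M}I_m$. For $m\le N$ introduce
filtered intensities $X_m,Y_m$, and define remainders $\tilde n,\tilde q$, by
\begin{equation}
\begin{gathered}
\dot X_m=g(I_m-X_m),\qquad\dot Y_m=\sigma g(I_m-Y_m),\\
n=-\mt\sum_{m\le N}X_m\phi_m^2+\tilde n,\qquad
q=s\gamma\sum_{m\le N}Y_m\phi_m^2+\tilde q .
\end{gathered}\label{filter}
\end{equation}
Initially we take $w$, $J$, $\tilde n$ and $\tilde q$ equal to zero. Suppose that
$(I,X,Y)\in\mathbb R^{3N}$ remains in a compact set on which
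\begin{equation}
r-\ell(N+1)^2-\sum_{j\le N}(\mt X_j-s\gamma Y_j)\le-2c_0<0 .\label{gap}
\end{equation}
This assumption is verified below. Call a quantity negligible if it tends to
zero, uniformly in time, in $y$ and in the data, as $L\to\infty$ and then
$M\to\infty$. We work on the maximal time interval on which
$J+\|\tilde n\|_\infty+\|\tilde q\|_\infty\le c_0$.

Since $\dot w=(\mathcal L+r)w+\Pi Vu$, Plancherel's identity on the line
$\Re\lambda=-1$ and the bound (\ref{res}) yield, for every $y$,
\begin{equation}
\int_0^\tau e^{2(\tau'-\tau)}\big(\|w\|_2^2+|w(y,\tau')|^2\big)d\tau'
\le\frac C{M^4}\int_0^\tau e^{2(\tau'-\tau)}\|Vu\|_2^2\,d\tau' .\label{tail}
\end{equation}
Because $\|Vu\|_2^2\le C(1+\|w\|_2^2)$, the left side is $O(M^{-4})$. The amplitudes
obey $\dot a_m=(\lambda_m+r)a_m+\int\psi_mVu\,dy$. By this equation, (\ref{scaled})
and (\ref{tail}), both $a_me^{i\omega_m\tau}$ and $\int\psi_mV\psi_j\,dy$ have
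bounded variation on unit time intervals, uniformly in $L$. An integration by
parts then shows that every beat term, that is, every term containing
$a_m^*a_j$ with $j\ne m$, has a time integral $O(1/L)$ at fixed $M$. Therefore
\begin{equation}
|u|^2\simeq\sum_{m\le M}I_m\phi_m^2,\qquad
\dot I_m\simeq2I_m\Big[r-\ell m^2+\int(n+q)\phi_m^2\,dy\Big],\label{avg}
\end{equation}
where $\simeq$ means that the difference has a negligible integral over every
interval of length at most one. The terms containing $w$ contribute
$O(M^{-3/2})$, also after integration over $y$ or summation over $m$.

For $m>N$ and $j\le N$ one has $\int\phi_m^2\phi_j^2dy=1$, so by (\ref{gap}) the
bracket in (\ref{avg}) is at most $-c_0$. Up to negligible terms,
$J(\tau_2)\le J(\tau_1)-2c_0\int_{\tau_1}^{\tau_2}J$ for $0\le\tau_2-\tau_1\le1$, and
hence $(1+2c_0)J(\tau+1)\le J(\tau)$. Thus $J$ is negligible. It follows from
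(\ref{scaled}) and (\ref{filter}) that $\dot{\tilde n}\simeq-g\tilde n$ and
$\dot{\tilde q}\simeq-\sigma g\tilde q$, so $\tilde n$ and $\tilde q$ are negligible
too. The bound $c_0$ is therefore never reached. Since
$\int\phi_m^2\phi_j^2dy=K_{mj}$, we are left with
\begin{equation}
\dot I_m\simeq2I_m\Big[r-\ell m^2-\sum_{j\le N}K_{mj}(\mt X_j-s\gamma Y_j)\Big],
\qquad m\le N .\label{rate}
\end{equation}

Let $M$ grow slowly with $L$. By Gronwall's inequality, on every time window of
fixed length, $(I,X,Y)$ is within $o(1)$ of the exact solution of the rate
equations (\ref{filter}), (\ref{rate}) with the same starting value. If the
detector time, measured in $\tau$, tends to zero slowly enough, the signal is
$\sum_{m\le N}I_m+o(1)$. A sufficiently small perturbation of the initial data
does not affect these conclusions. Indeed, the free evolution of $w(0)$, cut off
smoothly after unit time, is then negligible by the Strichartz estimate and adds
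a negligible source to (\ref{tail}).

The rate equations have the stationary state $I=X=Y=\Ib$. Put
$\theta_m=\ln(I_m/\Ib_m)$, let a prime denote $(\varepsilon/g)\,d/d\tau$, and use the
variables
\begin{equation}
\theta'=-\frac{K[\mt(X-\Ib)-s\gamma(Y-\Ib)]}{b\varepsilon},\qquad
z=\frac{K[(Y-\Ib)-\sigma(X-\Ib)]}{\sigma(\sigma-1)\varepsilon^2}\label{change}
\end{equation}
in place of $X$ and $Y$. This change is invertible because $b\ne0$.
Differentiating it turns the rate equations into
\begin{equation}
\theta''=-K\nabla W(\theta)+\Gamma\theta'-\Delta z,\qquad z'=\theta'-\eta z,\qquad
W=\sum_m\Ib_m(e^{\theta_m}-\theta_m-1),\label{toda}
\end{equation}
with $\eta=\sigma\varepsilon\chi/b$, $\Delta=(\eta-\varepsilon)(\eta-\sigma\varepsilon)$
and $\Gamma=\varepsilon(\sigma^2s\gamma-\mt)/b$. By (\ref{par}),
$\eta\sim(1+\sigma)\varepsilon$, $\Delta\sim\sigma\varepsilon^2$ and
$\Gamma/(\Delta\eta)\to\Theta$ as $\varepsilon\to0$. In the norm
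$|v|^2=v\cdot K^{-1}v$, the oscillation energy satisfies
\begin{equation}
\En=\tfrac12|\theta'|^2+W(\theta)+\tfrac12\Delta|z|^2,\qquad
\En'=\Gamma|\theta'|^2-\Delta\eta|z|^2 .\label{energy}
\end{equation}

To see that the two terms balance at $\En$ of order $\Theta$, let
$\bar\theta=\theta-z$ and consider the bounded open set
\[
U=\{c_1\Theta<\En<c_2\Theta,\ \ W(\bar\theta)<3c_2\Theta\}.
\]
Start in its closure and follow (\ref{toda}) for a time $T_1/\eta$, with $T_1$ large
and independent of $\varepsilon$. During this time $\En$ changes by
$O(\varepsilon^2)$. Since $\bar\theta'=\eta(\theta-\bar\theta)$ and $W$ is convex,
$W(\bar\theta)'\le\eta[\En-W(\bar\theta)]$. After a fraction $O(1/T_1)$ of the time
we thus have $W(\bar\theta)\le2\En$. As $W$ grows at least linearly,
$|z|\le C\En$ from then on.

On a window of large fixed length $T$, the vector $\bar\theta$ is constant and
$\theta$ solves $\theta''=-K\nabla W$, both up to $O(\varepsilon)$. We claim that the
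averages over such a window obey
\begin{equation}
\En/2\le\langle|\theta'|^2\rangle\le2\En,\qquad
c\,\En^2\le\langle|z|^2\rangle\le C\En^2,\label{bounds}
\end{equation}
with $c,C$ independent of $\Theta$ and $\varepsilon$. The upper bounds are already
known. The first lower bound follows by averaging
\[
(\theta\cdot K^{-1}\theta')'=|\theta'|^2-\theta\cdot\nabla W
\le|\theta'|^2-W=\tfrac32|\theta'|^2-\En .
\]
For the second, note that $\theta_m''\le(K\Ib)_m$, because $K$ has positive entries.
Taylor's formula gives, for every time step $\delta>0$,
\[
\delta\,|\theta_m'|\le|z_m(\cdot+\delta)|+|z_m(\cdot-\delta)|+2|z_m|
+\tfrac12(K\Ib)_m\delta^2 .
\]
Taking root mean squares, with $T$ large enough to ignore the ends of the
window, we get $\sqrt{\En}\le C(\langle|z|^2\rangle^{1/2}/\delta+\delta)$. The choice
$\delta=\sqrt{\En}/(2C)$ proves the claim.

Set $c_1=1/(8C)$ and $c_2=8/c$, with the constants of (\ref{bounds}). By
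(\ref{energy}), the net change of $\En$ over the time $T_1/\eta$ is positive if
$\En\le2c_1\Theta$ and negative if $\En\ge c_2\Theta/2$. The flow over this time
therefore maps the closure of $U$ into $U$. Along the way $X,Y=\Ib+O(\varepsilon)$
by (\ref{change}), so the left side of (\ref{gap}) equals
$\ell[\Lambda-(N+1)^2]+O(\varepsilon)<0$, as was assumed. By compactness, the return
to $U$ survives the $o(1)$ errors of the reduction. Induction over successive
windows now confines the solutions of Eqs.~(\ref{model}) for all positive times.

The billiard appears because the energy is large. Put $\zeta=-\theta/\En$, with
$\En$ frozen at its current value, and measure the time of (\ref{toda}) in units
of $\sqrt{\En}$. Let $v$ be the velocity of $\zeta$ and $p=K^{-1}v$. As
$\varepsilon\to0$, the momentum $p_m$ changes at the rate $I_m-\Ib_m$, where
$I_m=\Ib_me^{-\En\zeta_m}$. Outside the layers $\zeta_m<\En^{-1/2}$ the intensities
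are exponentially small, and the motion is the free fall (\ref{bil}).

Suppose the trajectory enters the layer of wall $m$ alone, with nonzero normal
velocity. There $v_m$ changes at the rate $\frac32I_m-(K\Ib)_m+o(1)$. This
one-dimensional motion leaves the layer after a time $o(1)$ and conserves
$v_m^2/3+I_m/\En$ up to $o(1)$, while the other momenta change by $o(1)$. So $v_m$
is reversed by a jump $A$ of $p_m$ alone, which is the elastic reflection law,
and a single pulse is emitted with
\begin{equation}
\frac H{\En}\to h=\frac{v_m^2}3=\frac{3A^2}{16}.\label{height}
\end{equation}
Thus the pulse height is the kinetic energy normal to the wall. The convergence
is uniform on compact sets of regular orbit segments.

The Lyapunov spectrum follows from the theorem of Wojtkowski \cite{Wojtkowski}
on wide wedges, which reads as follows. Let $K$ be positive definite, let $\Ib$
have positive entries, and let all off-diagonal entries of $K^{-1}$ be negative,
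so that the edges of the wedge meet at obtuse angles. Then the flow (\ref{bil})
has only one zero Lyapunov exponent almost everywhere. In our case
\[
(K^{-1})_{mj}=2\delta_{mj}-\frac4{2N+1},
\]
and the theorem applies for every $N\ge2$. The exponents of a Hamiltonian flow
come in opposite pairs. Hence $N-1$ of them are positive, their total sum is
zero, and $D_{\rm KY}$ is the dimension $2N-1$ of the shell. This proves (i). The
chaos is caused by the partial overlap of the holes burnt by different modes:
without overlap, $K$ would be diagonal and the motion integrable.

We turn to the height statistics. The collision map $f$ preserves the Liouville
flux, which on wall $m$ is $|v_m|\,\delta({\rm energy}-1)\,dp\prod_{j\ne m}d\zeta_j$.
The normal velocity enters through $|v_m|dv_m\propto dh$. The remaining energy
$1-h$ is shared by $N-1$ coordinates, on which it depends linearly, and $N-1$
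tangential velocities, on which it depends quadratically. The volume in which
this energy is less than $e$ is proportional to $e^{(N-1)+(N-1)/2}=e^\nu$, with $e$
here a variable. On every wall, $h$ therefore has the density $\nu(1-h)^{\nu-1}$.

To prepare the laser, draw a collision from this measure, move it to the middle
of the next flight and rescale it to the energy $\sqrt{c_1c_2}\,\Theta$, with $z=0$
and arbitrary modal phases. These data lie in $U$, and almost every billiard
orbit is regular, so (i) gives (\ref{law}). The highest third of the heights
consists of those with $1-h<3^{-1/\nu}$. Their mean is
\[
\frac{H_s}{\En}=1-\frac\nu{\nu+1}\,3^{-1/\nu}.
\]
Evaluating (\ref{law}) at $2H_s$ gives (\ref{pee}) and proves (ii). A detector at
the center of the stripe sees only the odd modes, all with the weight
$\phi_m^2=2$, and yields the same $p_{EE}$.

No material parameter appears in (\ref{pee}). It gives $p_{EE}=0$ for
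$D_{\rm KY}=3$, so chaos with a single positive exponent produces no extreme
events. For $D_{\rm KY}=5$, $7$, $9$ and $17$ it gives $6.4\times10^{-5}$,
$3.4\times10^{-3}$, $6.1\times10^{-3}$ and $1.06\times10^{-2}$. At large dimension
the law (\ref{law}) becomes exponential and $p_{EE}\to e^{-2}/9\approx1.5\%$. For
large $N$ the definition of $r$ also gives $N\sim L[3(\mu-\mt)/(4\ell)]^{1/3}$. The
dimension thus scales with the width of the stripe, whereas $p_{EE}$ saturates.

Statement (iii) concerns individual solutions. We first bound $H_s$ along any
regular billiard orbit of long duration $T$, omitting errors $O(1/T)$. Let
$S_m^{(i)}$ be the sum of $A^i$ over the collisions with wall $m$, divided by $T$,
and let $S^{(i)}=\sum_mS_m^{(i)}$. The momentum $p_m$ is bounded and falls at the
rate $\Ib_m$ between its jumps, so $S_m^{(1)}=\Ib_m$. A jump raises $p_m^3$ by at
least $A^3/4$, so $S_m^{(3)}\le12\Ib_m\langle p_m^2\rangle$. The virial $\zeta\cdot p$
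is continuous at collisions, and averaging its derivative shows that the mean
kinetic energy is $1/3$. Since $\frac12p\cdot Kp\ge\frac14\sum_mp_m^2$, we obtain
$\sum_mS_m^{(3)}/\Ib_m\le16$. The Cauchy-Schwarz inequality now gives
\[
S^{(2)}\le\sum_m\big(\Ib_mS_m^{(3)}\big)^{1/2}\le4\Big(\sum_m\Ib_m^2\Big)^{1/2},
\qquad S^{(0)}S^{(2)}\ge\big(S^{(1)}\big)^2 .
\]
The mean of $h$ over the collisions is therefore
\[
\frac3{16}\frac{S^{(2)}}{S^{(0)}}\le\frac{3\sum_m\Ib_m^2}{(\sum_m\Ib_m)^2}
\le\frac{3\Ib_1}{\sum_m\Ib_m}\le\frac6N ,
\]
where we used that $\Ib_m$ is positive, decreasing and concave in $m$. The mean of
the highest third is at most three times the overall mean, so
\begin{equation}
H_s/\En\le18/N+O(1/T).\label{Hs}
\end{equation}

It remains to construct chaotic solutions that repeatedly reach $h$ close to
$1$. We follow Katok's construction of horseshoes \cite{Katok}. The map $f$ is
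semialgebraic on a bounded domain and preserves volume. Its derivatives hence
grow at most as a power of the inverse distance to its singular set, and
neighborhoods of that set have a volume bounded by a power of their width. For
such maps with nonzero exponents, the theory of Katok and Strelcyn \cite{KS}
provides two facts (see also Ref.~\cite{ALP} for the charts).

First, almost every point belongs to a set $\Omega$ of positive measure that is
invariant under a power of $f$, and on which that power is mixing. Second, along
almost every orbit through $\Omega$ there are measurable affine Lyapunov charts
$(\xi^+,\xi^-)\in\mathbb R^{N-1}\times\mathbb R^{N-1}$. On the boxes $|\xi^\pm|\le1$
the map $f$ is smooth and takes the form
\begin{equation}
\xi^\pm\mapsto D^\pm\xi^\pm+e^\pm,\qquad
\|(D^+)^{-1}\|,\ \|D^-\|\le\lambda_*<1,\qquad|e^\pm|\le e_*,\label{chart}
\end{equation}
with $D^\pm$ linear. Shrinking all boxes by a common factor makes their diameters
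and $e_*$ as small as desired. We take $e_*=(1-\lambda_*)/4$.

By (\ref{law}) we can choose $\Omega$ so that it meets $\{h>0.95\}$ in positive
measure. The level sets of $h$ have zero measure, so there are $h_-<h_+$ such that
$\{h<h_-\}$ and $\{h>h_+\}$ also meet $\Omega$ in positive measure. Make the boxes
so small that $h$ varies on each by less than $0.01$ and less than $(h_+-h_-)/4$.
By Lusin's theorem there is a set $\Omega_0\subset\Omega\cap\{h>0.95\}$ of positive
measure on which the charts are nearly constant and the incoming maps $D^+$ are
bounded. On arrival in $\Omega_0$ we may then switch to the chart of any other
point of $\Omega_0$, at the cost of a further error $e_*$.

Mixing makes the motion of pairs of points ergodic. We can therefore find two
points of $\Omega_0$ whose orbits have $h<h_-$ and $h>h_+$, respectively, at the
same step, and later return to $\Omega_0$ at the same step. These two segments are
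the blocks. Any infinite sequence of blocks defines a chain of boxes, taken from
a finite collection, along which (\ref{chart}) holds with errors at most $2e_*$.

We sample a solution of Eqs.~(\ref{model}) once per flight. At each sampling time
we rescale $(\theta,\theta')$ onto the shell (\ref{bil}) and follow the free fall
backward to a collision $Z_j$. The next sample is taken after the time that the
billiard needs to reach the middle of the following flight. As long as the $Z_j$
stay in the boxes, this procedure is continuous in the initial data, and (i)
gives $Z_{j+1}=f(Z_j)+o(1)$ uniformly in $j$. For suitable finite $\Theta$,
$\varepsilon$ and $L$, the coordinates $\xi_j^\pm$ of $Z_j$ thus obey (\ref{chart})
with errors at most $3e_*<1-\lambda_*$.

We conclude with a degree argument of the kind used for covering relations
\cite{ZG}. Prepare initial data as above, with real positive amplitudes, from the
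disc $|\xi_0^+|\le1$, $\xi_0^-=0$. Let $O_j$ be the open set of those $\xi_0^+$ for
which $|\xi_i^+|<1$ for all $i\le j$. By (\ref{chart}), $\xi^-$ stays in the unit
ball, and $|\xi_i^+|=1$ implies $|\xi_{i+1}^+|>\lambda_*^{-1}-(1-\lambda_*)\ge1$. Hence
$|\xi_j^+|=1$ on $\partial O_j$, and the segment from $D^+\xi_j^+$ to $\xi_{j+1}^+$
avoids zero there. Excision and homotopy invariance of the Brouwer degree give
\[
\deg(\xi_{j+1}^+,O_{j+1},0)=\deg(\xi_{j+1}^+,O_j,0)=\pm\deg(\xi_j^+,O_j,0)=\pm1 .
\]
The nested sets $O_j$ are thus nonempty, and their closures have a common point.
The corresponding solution visits the whole chain.

Every block starts with a pulse with $h>0.94$. Fix $n_r$ larger than a block, and
so large that the error in (\ref{Hs}) is below $0.2/N$. By (i), every record of
$n_r$ pulses is uniformly close to a regular billiard segment, so we can arrange
that $H_s\le18.4\,\En/N$ and that one pulse has $H>0.93\,\En$. That pulse has
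$AI>N/20$, which proves (iii).

In conclusion, we have proved that diffraction and hole burning make the
extended laser with saturable absorber chaotic, with abnormality indices that
grow without bound with the number of modes. The link between extreme events and
dimension, found numerically in Ref.~\cite{Selmi}, becomes the explicit formula
(\ref{pee}). Its saturation shows how the dimension can grow with almost no gain
in extreme events. The exponential height distribution, and the absence of
colliding structures before a large pulse, agree qualitatively with that
experiment. Our regime does not include the parameters simulated there, which
have $\gamma_g=\gamma_q$ and pumps up to about twice threshold. The exponents and
the dimension are those of the limiting flow, the estimates are not uniform in
$N$, and (\ref{pee}) is established for an ensemble rather than for a single time
trace. Since the angles of the wedge are set by the mode overlaps $K_{mj}$,
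shaping the pump should offer a direct way to strengthen or suppress this chaos.

\end{document}
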